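\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\qed}{\hspace*{\fill}$\square$\medskip}
\newcommand{\GW}{\mathtt{GW}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\title{{\bf A short proof of the Central Limit Theorem for critically
biased random walks on Galton-Watson trees}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the $m$-biased random walk $\{X_n\}$ on a Galton-Watson tree with
mean offspring number $m>1$. Peres and Zeitouni proved that if the tree has no
leaves and the offspring law has exponential tails, then for almost every
tree the process $|X_{\lfloor nt\rfloor}|/\sqrt n$ converges in law to a
reflected Brownian motion. We give a short proof of their theorem, which
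allows leaves and requires only that all moments be finite. We keep their
harmonic coordinates, and determine the quadratic variation of the resulting
martingale by solving a Poisson equation with a geometrically convergent
series. The argument takes place on the original tree. It uses no invariant
measure for the environment, no ergodic theorem, no coupling, and no scaling
limit of random trees.
\end{abstract}

\section{Introduction and statement of results}
\label{sec-intro}

Fix an offspring distribution $\{p_k\}_{k\ge0}$ such that
\begin{equation}
\label{eq-ass}
m:=\sum_k kp_k>1\qquad\mbox{and}\qquad \sum_k k^rp_k<\infty
\quad\mbox{for every } r\ge1 .
\end{equation}
Write $\T$ for the corresponding Galton-Watson tree, $\GW$ for its law and $o$
for its root. A vertex $v$ has $d_v$ children and belongs to generation $|v|$.

On an infinite tree $\T$, the $\lambda$-biased random walk $\{X_n\}_{n\ge0}$
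starts at $o$. From $o$ it moves to a uniformly chosen child, and from
$v\ne o$ it moves to $w$ with probability
$$p(v,w)=\left\{\begin{array}{ll}
\lambda/(\lambda+d_v), & \mbox{if $w$ is the parent of $v$},\\
1/(\lambda+d_v), & \mbox{if $w$ is a child of $v$}.
\end{array}\right.$$
We denote by $P_\T$ and $E_\T$ the quenched probability and expectation, that
is, those for a given tree. By a theorem of Lyons \cite{Ly}, on almost every
infinite tree the walk is transient for $\lambda<m$, null recurrent for
$\lambda=m$ and positive recurrent for $\lambda>m$.

This paper concerns the critical value $\lambda=m$, and gives a new proof of
the following.

\begin{theorem}
\label{theo-main}
Assume (\ref{eq-ass}), let $\lambda=m$, and put
$\sigma^2=m(m-1)/\sum_k k(k-1)p_k$. For $\GW$-almost every infinite $\T$, the
law under $P_\T$ of
$\{|X_{\lfloor nt\rfloor}|/\sqrt{\sigma^2n}\}_{t\ge0}$ converges weakly on
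$D[0,\infty)$, as $n\to\infty$, to the law of the absolute value of a standard
Brownian motion.
\end{theorem}

When $p_0=0$ and $\sum_k\beta^kp_k<\infty$ for some $\beta>1$, this is the main
result of Peres and Zeitouni \cite[Theorem 1]{PZ}. They first treat a tree with
an infinite line of ancestors. There they find a reversing measure for the
environment seen from the walker, which gives a law of large numbers for the
quadratic variation of a martingale. They then return to $\T$ by coupling the
excursions of two walks. Faraud \cite{Far} adapted this scheme to random
biases. Dembo and Sun \cite{DS} adapted it to multi-type trees with leaves,
assuming a moment of order greater than four. A different proof is due to
A\"{\i}d\'ekon and de Raph\'elis \cite{AR}, who view the edge local times as a
branching process with infinitely many types. They apply the invariance
principle for such trees from \cite{dR}, and then pass from the annealed law to
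the quenched one. Their method needs only a second moment, and it also gives
the scaling limit of the trace of the walk. We do not recover these
extensions; our aim is a simple proof of the theorem of \cite{PZ}.

Theorem \ref{theo-main} is deduced in Section \ref{sec-mart} from two
propositions, which are proved in Sections \ref{sec-corr} and \ref{sec-qv}.
Two auxiliary lemmas are proved in Section \ref{sec-aux}. The main new step is
in Section \ref{sec-qv}, where an explicit solution of a Poisson equation takes
the place of both the reversing measure and the coupling.

Several ingredients come from earlier work. The harmonic coordinate $S$, and
its comparison with a sum of independent variables under a size-biased measure
in the sense of \cite{LPP}, are from \cite[Sections 3 and 4]{PZ}; for moment
estimates on $S$, see also \cite{DS,DK}. A hitting bound like (\ref{eq-hit})
below appears in \cite[Section 6]{PZ}. Identity (\ref{eq-gen}) is a form of the
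factorization of the generator in \cite[Section 2]{BHOZ}. The use of a Poisson
equation to turn an additive functional into a martingale is classical
\cite{GL}, and so is the device of giving random signs to excursions.

We note finally that the CLT for $\lambda<m$ is a separate theorem of
\cite{PZ}, proved there by means of regeneration times. It is not considered
here.

\section{Harmonic coordinates, a martingale, and proof of Theorem
\ref{theo-main}}
\label{sec-mart}

The proof has three steps.
\begin{itemize}
\item We define a function $S\ge0$ on $\T$ that is harmonic away from the root,
and a martingale $M_t$ with $|M_t|=S(X_t)$.
\item We show that $S(X_t)$ is close to $\eta|X_t|$, where $\eta=1/\sigma^2$
(Proposition \ref{prop-corr}).
\item We show that the quadratic variation of $M_t$ is close to $\eta t$
(Proposition \ref{prop-qv}).
\end{itemize}

Besides elementary facts on martingales and branching processes, we use two
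textbook results. The first follows from the Marcinkiewicz-Zygmund inequality
\cite[Section 10.3]{CT}: for $r\ge2$ and centered i.i.d.\ variables $Y_i$,
\begin{equation}
\label{eq-MZ}
\|Y_1+\dots+Y_n\|_{L^r}\le C_r\sqrt n\,\|Y_1\|_{L^r},
\end{equation}
where $C_r$ depends only on $r$. The second is the invariance principle for
martingales (\cite{Br}, \cite[Theorem 18.2]{Bil}), which we state with
Lyapunov's condition in place of Lindeberg's. Let $(M_t,\F_t)$ be a square
integrable martingale with $M_0=0$, and let
$V_t=\sum_{s<t}E[(M_{s+1}-M_s)^2\mid\F_s]$. Suppose that for a constant
$\eta>0$, as $t\to\infty$,
\begin{equation}
\label{eq-FCLT}
\frac{V_t}{t}\to\eta\ \mbox{ in probability},\qquad
\frac1{t^2}\sum_{s<t}E[(M_{s+1}-M_s)^4]\to0 .
\end{equation}
Then $\{M_{\lfloor nt\rfloor}/\sqrt{\eta n}\}_{t\ge0}$ converges in law to a
standard Brownian motion. Here and below, $s$ and $t$ are integer times, except
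in the expression $\lfloor nt\rfloor$.

Let $D_n$ be the $n$-th generation of $\T$. For $v\in D_n$, let
$o=v_0,v_1,\dots,v_n=v$ be the path from the root to $v$, and let $\T_v$ be the
tree formed by $v$ and its descendants. Given the first $n$ generations, the
trees $\T_v$, $v\in D_n$, are independent with law $\GW$. For a measurable
function $\phi$ of a rooted tree, put $\phi_v=\phi(\T_v)$. An identity between
such functions that holds $\GW$-a.s.\ then holds a.s.\ at all vertices
simultaneously. Define
$$A\phi=\frac1m\sum_{v\in D_1}\phi_v,\qquad\mbox{so that}\qquad
A^n\phi=\frac1{m^n}\sum_{v\in D_n}\phi_v .$$
Write $\|\cdot\|_r$ for the norm of $L^r(\GW)$, and set
$\LL=\bigcap_{1\le r<\infty}L^r(\GW)$. Conditioning on $d_o$ shows that
$E_\GW A\phi=E_\GW\phi$ and $\|A\phi\|_r\le\|d_o/m\|_r\|\phi\|_r$. In
particular, $A$ is a bounded operator on each $L^r(\GW)$. Part (a) of our
first lemma is classical.

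\begin{lemma}
\label{lem-A}
(a) The sequence $A^n1=|D_n|/m^n$ converges in every $L^r(\GW)$, $r<\infty$, to
a limit $W\in\LL$. This limit satisfies $AW=W$, $E_\GW W=1$ and
$\eta:=E_\GW W^2=1/\sigma^2$, and it is positive for almost every infinite
tree.\\
(b) If $\phi\in\LL$ and $E_\GW\phi=0$, then $A\psi-\psi=\phi$ for some
$\psi\in\LL$.
\end{lemma}

The second lemma carries moment bounds from a typical vertex to the path of the
walk. Define a probability measure $Q_n$ on pairs $(\T,v)$ with $v\in D_n$ by
$$E_{Q_n}f=\frac1{m^n}E_\GW\sum_{v\in D_n}f(\T,v).$$
Call a measurable function $f(v)=f(\T,v)$, defined for $v\ne o$, {\bf tame} if
$$\sup_{n\ge1}E_{Q_n}|f|^r<\infty\qquad\mbox{for every } r\ge1 ,$$
and for $t\ge1$ set
$$f_t^*=\max\{|f(X_s)|:\ s\le t,\ X_s\ne o\}.$$
Under $Q_n$ the tree $\T_v$ has law $\GW$. Hence $v\mapsto\phi_v$ is tame for
every $\phi\in\LL$, and we write $\phi^*_t$ for the corresponding maximum.
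Throughout, the constants implicit in $O(\cdot)$ may depend on everything
except $t$, and in particular on $\T$.

\begin{lemma}
\label{lem-tame}
Let $f$ be tame. For almost every infinite $\T$, all $r\ge1$ and all
$\epsilon>0$,
$$E_\T[(f_t^*)^r]=O(t^\epsilon).$$
\end{lemma}

We defer the proofs of both lemmas to Section \ref{sec-aux}, and construct the
martingale. Let $\Delta g(v)=\sum_wp(v,w)(g(w)-g(v))$ be the generator of the
walk. For $\psi\in\LL$, put
$$S^\psi(v)=\sum_{i=1}^{|v|}\psi_{v_i},\qquad S^\psi(o)=0 .$$
A step from $v$ to its parent changes $S^\psi$ by $-\psi_v$, and a step to a
child $w$ changes it by $\psi_w$. Since $\lambda=m$, this gives
\begin{equation}
\label{eq-gen}
\Delta S^\psi(v)=\frac{m}{m+d_v}\,(A\psi-\psi)_v,\qquad v\ne o .
\end{equation}
It also gives the first of the bounds
\begin{equation}
\label{eq-path}
\max_{s<t}|S^\psi(X_{s+1})-S^\psi(X_s)|\le\psi_t^*,\qquad
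|S^\psi(X_t)|\le|X_t|\,\psi_t^* .
\end{equation}
The second holds because all ancestors of $X_t$ have been visited by time $t$.

The harmonic coordinate of \cite{PZ} is $S=S^W\ge0$. By (\ref{eq-gen}) and
Lemma \ref{lem-A}(a),
\begin{equation}
\label{eq-harm}
\Delta S(v)=0\quad\mbox{for } v\ne o,\qquad \Delta S(o)=mW_o/d_o>0 .
\end{equation}
Let $\xi_1,\xi_2,\dots$ be independent fair signs, independent of the tree and
the walk; we keep the notation $P_\T$ on the enlarged space. Put $\zeta_0=1$,
and let $\zeta_{t+1}=\xi_{t+1}$ if $X_t=o$ and $\zeta_{t+1}=\zeta_t$ otherwise.
Then
$$M_t=\zeta_tS(X_t)$$
is a $P_\T$-martingale for $\F_t=\sigma(X_s,\xi_s:\,1\le s\le t)$. Indeed, its
next increment is centered by (\ref{eq-harm}) when $X_t\neq o$, and by the
symmetry of $\xi_{t+1}$ when $X_t=o$. Since $S(o)=0$, in both cases
$|M_{t+1}-M_t|=|S(X_{t+1})-S(X_t)|$. Therefore
$$V_t=\sum_{s<t}q(X_s),\qquad\mbox{where}\quad
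q(v)=\sum_wp(v,w)(S(w)-S(v))^2 .$$

\begin{proposition}
\label{prop-corr}
For almost every infinite $\T$ and all $\epsilon>0$,
\begin{align}
E_\T\Big[\max_{s\le t}|X_s|^2\Big]&=O(t^{1+\epsilon}),\label{eq-height}\\
E_\T\Big[\max_{s\le t}\big|S(X_s)-\eta|X_s|\big|\Big]&=O(t^{1/4+\epsilon}).
\label{eq-corr}
\end{align}
\end{proposition}

\begin{proposition}
\label{prop-qv}
For almost every infinite $\T$ and all $\epsilon>0$,
$$E_\T|V_t-\eta t|=O(t^{1/2+\epsilon}).$$
\end{proposition}

\noindent
{\bf Proof of Theorem \ref{theo-main}.}
Fix an infinite tree outside the null sets above. The first condition in
(\ref{eq-FCLT}) holds by Proposition \ref{prop-qv}. By (\ref{eq-path}), the
expression in the second is at most $t^{-1}E_\T[(W_t^*)^4]$, which tends to $0$
by Lemma \ref{lem-tame}. Thus
$\{M_{\lfloor nt\rfloor}/\sqrt{\eta n}\}_{t\geq 0}$ converges in law under
$P_\T$ to a standard Brownian motion. Since $\sigma^2=1/\eta$,
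$$\frac{|M_{\lfloor nt\rfloor}|}{\sqrt{\eta n}}
-\frac{|X_{\lfloor nt\rfloor}|}{\sqrt{\sigma^2n}}
=\frac{S(X_{\lfloor nt\rfloor})-\eta|X_{\lfloor nt\rfloor}|}{\sqrt{\eta n}}.$$
By (\ref{eq-corr}), the right side tends to $0$ in $P_\T$-probability,
uniformly for $t$ in bounded intervals. The theorem follows. \qed

\section{Proof of Proposition \ref{prop-corr}}
\label{sec-corr}

We first show that the function
$$f(v)=\frac{S(v)-\eta|v|}{\sqrt{|v|}}$$
is tame. For $u\ne o$, let $B(u)$ be the sum of $W_w$ over the siblings
$w\neq u$ of $u$. The relation $AW=W$ at $v_{i-1}$ reads
$mW_{v_{i-1}}=W_{v_i}+B(v_i)$, or equivalently
$$(m-1)W_{v_i}=B(v_i)+m(W_{v_i}-W_{v_{i-1}}).$$
Summing over $i$, we get for $v\in D_n$
\begin{equation}
\label{eq-tel}
(m-1)(S(v)-\eta n)=\sum_{i=1}^n\big(B(v_i)-(m-1)\eta\big)+mW_v-mW_o .
\end{equation}

Let $\nu$ be the law of $B(v)$ under $Q_1$. It is the law of a sum of $k-1$
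independent copies of $W$, where $k$ is chosen with probability $kp_k/m$. Hence
all moments of $\nu$ are finite, and its mean is
$\sum_kk(k-1)p_k/m=(m-1)\eta$.

Under $Q_n$, the variables $B(v_1),\dots,B(v_n)$ are independent with law
$\nu$. To check this, take measurable $g_1,\dots,g_n\ge0$ and write
$$E_{Q_n}\prod_{i=1}^ng_i(B(v_i))=\frac1mE_\GW\sum_{u\in D_1}g_1(B(u))
\Bigg[\frac1{m^{n-1}}\sum_{v\in D_n:\,v_1=u}\ \prod_{i=2}^ng_i(B(v_i))\Bigg].$$
The bracket is a function of $\T_u$ alone. Given $d_o$, it is independent of
$B(u)$, and its mean is $E_{Q_{n-1}}\prod_{i=1}^{n-1}g_{i+1}(B(v_i))$. By
induction on $n$, the left side equals $\prod_i\int g_i\,d\nu$, as claimed.

By (\ref{eq-MZ}), the sum in (\ref{eq-tel}) therefore has $L^r(Q_n)$ norm at
most a constant times $\sqrt n$. The other two terms are bounded in $L^r(Q_n)$
uniformly in $n$, by Lemma \ref{lem-A}(a) and the relations
$$E_{Q_n}W_v^r=E_\GW W^r,\qquad
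E_{Q_n}W_o^r=E_\GW[W^r\cdot A^n1]\le\|W^r\|_2\,\|A^n1\|_2 .$$
So $f$ is tame.

Now put $H_t=\max_{s\le t}|X_s|$. By the definition of $f$,
\begin{equation}
\label{eq-fH}
\max_{s\le t}\big|S(X_s)-\eta|X_s|\big|\le f_t^*\sqrt{H_t}\,.
\end{equation}
Since $H_t\le t$, it follows that
$\eta H_t\le\max_{s\le t}|M_s|+f_t^*\sqrt t$. Doob's inequality, the
orthogonality of martingale increments and (\ref{eq-path}) give
$$E_\T\Big[\max_{s\le t}M_s^2\Big]\le4E_\T[M_t^2]\le4t\,E_\T[(W_t^*)^2].$$
Applying Lemma \ref{lem-tame} to $W$ and to $f$, we obtain (\ref{eq-height}).
Finally, the right side of (\ref{eq-fH}) has expectation at most
$E_\T[(f_t^*)^2]^{1/2}E_\T[H_t^2]^{1/4}$, and (\ref{eq-corr}) follows. \qed

\section{A Poisson equation, and proof of Proposition \ref{prop-qv}}
\label{sec-qv}

We look for a function $U$ on $\T$ with $\Delta U=q-\eta$. For $v\ne o$, with
$w$ ranging over the children of $v$,
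$$q(v)-\eta=\frac{m(W_v^2-\eta)+\sum_w(W_w^2-\eta)}{m+d_v}
=\frac m{m+d_v}\,\phi_v,$$
where
$$\phi=(W^2-\eta)+A(W^2-\eta).$$
The function $\phi$ belongs to $\LL$, and it is centered because
$\eta=E_\GW W^2$. Lemma \ref{lem-A}(b) provides $\psi\in\LL$ with
$A\psi-\psi=\phi$. By (\ref{eq-gen}), $\Delta S^\psi=q-\eta$ at every vertex
other than the root. By (\ref{eq-harm}), adding a multiple of $S$ does not
affect these equations, and it lets us give the generator any value we wish at
the root. Thus there is a finite constant $a=a(\T)$ such that
$$U=S^\psi+aS\qquad\mbox{satisfies}\qquad\Delta U=q-\eta
\quad\mbox{on all of }\T .$$

Consequently,
$$N_t=U(X_t)-\sum_{s<t}\Delta U(X_s)=U(X_t)-(V_t-\eta t)$$
is a $P_\T$-martingale with $N_0=0$. Its increments are the conditionally
centered increments of $U(X_t)$, and centering does not increase second
moments. With $J_t=\psi_t^*+|a|W_t^*$, the bounds (\ref{eq-path}) therefore
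give
$$E_\T[N_t^2]\le t\,E_\T[J_t^2],\qquad|U(X_t)|\le|X_t|\,J_t .$$
By the Cauchy-Schwarz inequality,
$$E_\T|V_t-\eta t|\le E_\T|U(X_t)|+E_\T|N_t|
\le\Big(E_\T\big[|X_t|^2\big]^{1/2}+\sqrt t\Big)\,E_\T[J_t^2]^{1/2}.$$
This is $O(t^{1/2+\epsilon})$, by (\ref{eq-height}) and by Lemma
\ref{lem-tame} applied to $\psi$ and to $W$. \qed

\section{Auxiliary computations}
\label{sec-aux}

It remains to prove the two lemmas of Section \ref{sec-mart}.

\medskip\noindent
{\bf Proof of Lemma \ref{lem-A}.}
Fix $r\ge2$ and put $b_n=\|A^n1\|_r$, so that $b_n\ge E_\GW A^n1=1$. Let
$\phi\in\LL$ be centered. Given the first $n$ generations, $m^nA^n\phi$ is a
sum of $|D_n|=m^nA^n1$ independent copies of $\phi$. Applying (\ref{eq-MZ})
conditionally, we get
\begin{equation}
\label{eq-decay}
\|A^n\phi\|_r\le C_rm^{-n/2}\,\|\phi\|_r\,\big\|(A^n1)^{1/2}\big\|_r
\le C_rm^{-n/2}\,\|\phi\|_r\,b_n ,
\end{equation}
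where we used $\|(A^n1)^{1/2}\|_r\le b_n^{1/2}\le b_n$. For the centered
function $\phi=A1-1$ we have $A^n\phi=A^{n+1}1-A^n1$, and hence
$$b_{n+1}\le b_n\big(1+C_rm^{-n/2}\|A1-1\|_r\big).$$
Since $m>1$, the sequence $b_n$ is bounded. By (\ref{eq-decay}), the series
$\sum_{n\ge0}A^n\phi$ then converges in every $L^r(\GW)$, for every centered
$\phi\in\LL$. As $A$ is a bounded operator,
$$\psi=-\sum_{n\ge0}A^n\phi$$
satisfies $A\psi-\psi=\phi$. This proves (b).

Taking again $\phi=A1-1$, we see that $A^n1$ converges in every $L^r(\GW)$.
Its limit satisfies $W\ge0$, $AW=W$ and $E_\GW W=1$. Squaring
$mW=\sum_{v\in D_1}W_v$ and taking expectations gives
$m^2\eta=m\eta+\sum_kk(k-1)p_k$, that is, $\eta=1/\sigma^2$. The same relation
shows that $z=\GW(W=0)$ solves $z=\sum_kp_kz^k$. Since $z<1$, it is the
extinction probability. As $W$ vanishes on finite trees, it is positive on
almost every infinite tree. \qed

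\noindent
{\bf Proof of Lemma \ref{lem-tame}.}
Give conductance $m^{-|u|}$ to each edge joining a vertex $u$ to one of its
children, and let $\pi(u)$ be the total conductance of the edges at $u$. The
walk is reversible with respect to $\pi$, and $\pi(o)=d_o\ge1$. Writing $p^s$
for the $s$-step transition probabilities, we have
$p^s(o,u)=\pi(u)p^s(u,o)/\pi(o)\le\pi(u)$. The first visit to a vertex
$v\ne o$ is made from its parent $u$, so
\begin{equation}
\label{eq-hit}
P_\T(X_s=v\mbox{ for some }s\le t)\le\sum_{s<t}p^s(o,u)\,p(u,v)
\le t\,\pi(u)p(u,v)=t\,m^{1-|v|}.
\end{equation}
For an integer $j\ge1$, let
$$K_j=\sum_{v\ne o}|v|^{-2}m^{-|v|}|f(v)|^j .$$
Since $f$ is tame, $E_\GW K_j=\sum_{n\geq1}n^{-2}E_{Q_n}|f|^j<\infty$. Hence,
for almost every tree, all the $K_j$ are finite. Only vertices with $|v|\le t$
can be visited by time $t$, so (\ref{eq-hit}) yields
$$E_\T[(f_t^*)^j]\le\sum_{1\le|v|\le t}t\,m^{1-|v|}|f(v)|^j\le mK_j\,t^3 .$$
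For $j\ge r$, Jensen's inequality gives
$E_\T[(f_t^*)^r]\le(mK_jt^3)^{r/j}$. Choosing $j$ so large that also
$3r/j\le\epsilon$ completes the proof. \qed

\end{document}
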